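\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\T}{\mathbb S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{Sharp Growth of Gradients and a Finite-Dimensional Attractor for
2D Navier-Stokes Equations Coupled to Rigid Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract } We study the 2D incompressible Navier-Stokes
equations coupled to the nonlinear Fokker-Planck equation for rigid rods
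with the Maier-Saupe interaction and no spatial diffusion. The known bound
for the spatial gradients is a double exponential in time. We replace it by
a single exponential, with a rate independent of the data and of the force,
and we show that exponential growth does occur. For dilute suspensions we
prove that the gradients stay bounded for all time, and that there is a
global attractor of finite fractal dimension, at arbitrary Reynolds and
Weissenberg numbers. The main tool is a mixing estimate for the
orientations which is uniform over all time-dependent planar flows.

\medskip
\noindent{\bf Mathematical subject classification}: 35Q35, 35Q84, 35B41,
76A05.

\section{Introduction}
Rod-like particles suspended in a viscous fluid exert a bounded stress on
it. The stress is computed from a distribution $f(x,\theta,t)$ of
orientations, which diffuses in the angle $\theta$ but is only transported
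in the space variable $x$, see \cite{DE,C}. Nothing in the equations smooths
$f$ in $x$. The basic questions are therefore whether the flow creates small
scales in the stress, and how fast.

In two dimensions and without boundaries, global regularity is due to
Constantin and Masmoudi \cite{CM}, after the work \cite{CFTZ} on a time
averaged model. Constantin and Seregin proved H\"older continuity of planar
flows driven by a bounded stress \cite{CS1}, and used it in \cite{CS2} to
make the regularity theorem quantitative. Their bound for $\na_xf$ is of
double exponential type, as for the 2D Euler equations. It comes from a
logarithmic estimate of $\|\na u\|_\infty$, and it gives no control of the
long time dynamics. Otto and Tzavaras \cite{OT} excluded discontinuities of
the velocity gradient in finite time for the 3D dilute model without
inertia. A finite-dimensional attractor has been obtained for a planar
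viscoelastic fluid with stress diffusion \cite{Pr}. We know of no such
result for a strongly forced suspension without spatial diffusion.

In this paper we determine the order of growth for the standard planar
example of the system of \cite{CS2}, slender rods with the Maier-Saupe
potential. The growth is at most exponential, and in the nematic regime it
can be exponential. Below a concentration which depends only on the domain,
there is no growth at all, however strongly the fluid is stirred, and the
dynamics is asymptotically finite-dimensional. The results hold on the torus
and in bounded domains with no-slip walls.

The reason is a competition of two rates. A planar strain of size $\mu$
steepens spatial gradients like $e^{\mu t}$, but it contracts angles between
rods like $e^{-2\mu t}$. For non-Brownian rods in prescribed random flows,
the resulting smoothness of the orientation field was noticed in \cite{WBM}.
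We need a deterministic version that includes rotational diffusion and
allows an arbitrary history of the velocity gradient. Let $F$ be the
deformation gradient along a trajectory. We prove that the orientations mix
at least as fast as
$$\Big(1+\int\|F\|^4ds\Big)^{-\beta/2}\quad\hbox{with some }\beta>\frac12 .$$
This exponent is just enough to beat the factor $\|F\|$ lost in transport.
It leads to an inequality for $\na_xf$ that is linear in $\na^2u$ and does
not contain $\na u$ at all, so no logarithmic estimate is needed.

Three classical facts enter the proof. Linear flows act on directions by
M\"obius maps of the circle (compare \cite{MMS}). These maps act unitarily
on $\dot H^{1/2}$, which is a discrete series representation of
$SL_2(\mathbb R)$ \cite{Ba}. The variance of a solution of the backward
Kolmogorov equation controls its Dirichlet integral. The new ingredient is a
Lyapunov functional built on the first two facts. Its monotonicity rests on
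an explicit inequality proved in the Appendix.

\section{Notation and Global Bounds}
Let $\Om$ be either a smooth bounded domain in $\mathbb R^2$ or the torus
$(\mathbb R/2\pi\mathbb Z)^2$. In the first case velocities vanish on
$\pa\Om$. In the second case velocities and forces have zero mean. We put
$(\na u)_{ij}=\pa_ju_i$ and $D_t=\pa_t+u\cdot\na$, where $\na=\na_x$. The
norm of $L^q(\Om)$ is $\|\cdot\|_q$, and $\|M\|$ is the operator norm of a
matrix $M$.

The axis of a rod is $n=(\cos\frac\theta2,\sin\frac\theta2)$, with
$\theta\in\T=\mathbb R/2\pi\mathbb Z$. We write
$\langle\vp,f\rangle=\int_\T\vp f\,d\theta$. A trace-free matrix $M$ turns
the rod with the speed
$$W_M(\theta)=2n^\perp\cdot Mn
=M_{21}-M_{12}+(M_{12}+M_{21})\cos\theta-2M_{11}\sin\theta .$$
The Maier-Saupe potential of intensity $b\ge0$ is
$U=-2b\int_\T\cos(\theta-\theta')f(\theta')d\theta'$. One has
$-\pa_\theta U=W_{bQ}$, where $Q=\langle 2n\otimes n-\mathbb I,f\rangle$.
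Measuring time in units of the rotational relaxation time, we consider
\begin{gather}
\pa_tu+u\cdot\na u-\nu\Delta u+\na p=\dv\sigma+g,\qquad\dv u=0,\label{ns}\\
D_tf+\pa_\theta(W_{\na u+bQ}f)=\pa^2_\theta f,\qquad f\ge0,\quad
\langle1,f\rangle=1,\label{fp}\\
\sigma=\kappa\big(Q-2b\langle W_Q\,n^\perp\otimes n,f\rangle\big).\label{st}
\end{gather}
Here $\nu,\kappa>0$ and $g\in L^\infty(0,\infty;L^4(\Om))$. Up to the force
and the normalization of constants, this is the system of \cite{CS2} with
the circle as the manifold of configurations. The uniform distribution loses
stability at $b=1$. Both $b$ and $\kappa/\nu$ are proportional to the
concentration of rods.

Let $\mathcal S$ be the Stokes operator in the space $L^4_\sigma$ of
solenoidal fields, and let $\Yc=(L^4_\sigma,D(\mathcal S))_{3/4,4}$. This is
the space of solenoidal fields of class $W^{3/2,4}$ satisfying the boundary
condition, and $\Yc\subset W^{1,4}\cap L^\infty$. The phase space is
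$$\Xc=\{(u,f)\in\Yc\times W^{1,4}(\Om;L^2(\T)):\ f\ge0,\
\langle1,f\rangle=1\},$$
with the product norm. A solution on $[0,T]$ is called strong if
$u\in L^4(0,T;W^{2,4})$, $\pa_tu\in L^4(0,T;L^4)$, the pair $(u,f)$ is
bounded in $\Xc$, and $f\in C([0,T];L^2(\Om\times\T))$ with $\pa_\theta f$
square integrable. We use throughout the quantities
$$\Ga(t)=\|u(t)\|_{W^{2,4}},\qquad N(x,t)=\|\na f(x,\cdot,t)\|_{H^{-3/2}(\T)},
\qquad Z(t)=\|N(t)\|_4^4 .$$

Constants $C$ depend only on $\Om$ and $b$, and are bounded for $b\le1$.
Constants $C_1$ may also depend on $\nu$, $\kappa$ and the norm of $g$.
Constants $C_0$ may in addition depend on $\|(u_0,f_0)\|_\Xc$. None of them
depends on time. Since $\sigma$ is a polynomial in the first two Fourier
coefficients of $f$, we have
\begin{equation}\label{sig}
\|Q\|\le1,\quad|\sigma|\le C\kappa,\quad|\na Q|\le CN,\quad
|\na\sigma|\le C\kappa N,\quad\|\na u\|_\infty\le C\Ga .
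\end{equation}

\begin{theorem}\label{t1}
For all $\nu,\kappa>0$, $b\ge0$ and $(u_0,f_0)\in\Xc$, the system
\eqref{ns}--\eqref{st} has a unique global strong solution, and
\begin{equation}\label{exp}
\|(u(t),f(t))\|_\Xc+\Big(\int_0^t\Ga^4ds\Big)^{1/4}\le C_0e^{\Lambda t},
\qquad t\ge0 .
\end{equation}
The rate $\Lambda$ depends only on $\Om$, $b$ and $\kappa/\nu$.
\end{theorem}

The order of growth in \eqref{exp} cannot be lowered.

\begin{pro}\label{p1}
Let $b>1$ and $g=0$. There are smooth initial data and $c>0$ such that
$Z(t)^{1/4}\ge c\,e^{3(b-1)t/8}$ for all large $t$.
\end{pro}

Our main result concerns dilute suspensions.

\begin{theorem}\label{t2}
There is $c_0>0$, depending only on $\Om$, such that the following holds
whenever $b\le c_0$ and $\kappa/\nu\le c_0$.

{\rm(i)} Every strong solution satisfies
\begin{equation}\label{abs}
\|(u(t),f(t))\|_\Xc+\sup_{x}\|\pa_\theta f(x,\cdot,t)\|_{L^2(\T)}
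+\int_t^{t+1}\Ga^4ds\le C_1\quad\hbox{for }t\ge t_*,
\end{equation}
where $t_*\le C_0$ and $C_1$ does not depend on the initial data.

{\rm(ii)} If $g$ is independent of time, there is an invariant set
$\mathcal A$, bounded in $\Xc$, which in the metric of
$L^2(\Om)\times L^2(\Om\times\T)$ is compact, attracts all bounded subsets
of $\Xc$, and has finite fractal dimension.
\end{theorem}

\begin{remark}
Theorem \ref{t2} puts no restriction on $\nu$ or on the size of $g$. The
velocity gradient may be arbitrarily large compared with the rotational
diffusivity, and the particle paths may be chaotic.
\end{remark}

\begin{remark}
Proposition \ref{p1} shows that some bound on $b$ is necessary in Theorem
\ref{t2}. We do not prove that a bound on $\kappa/\nu$ is necessary, although
the non-monotone stress-strain relation found in \cite{OT} suggests it. We
make no attempt to optimize $c_0$. As in \cite{CS2}, the number density
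$\langle1,f\rangle$ is constant. Otherwise it is a transported scalar, and
its gradient has no reason to stay bounded. The proofs use the planar
geometry and the form of $W_M$, and do not cover the general manifolds of
\cite{CS2}.
\end{remark}

\section{Proof of Theorem \ref{t1}}
Local existence and uniqueness are proved in Lemma \ref{loc} of the Appendix.
In this section $(u,f)$ is a strong solution on some interval, and all
estimates are independent of that interval.

We quote two facts about the Stokes operator. The first is maximal
regularity \cite{GS}: if $\pa_tu+\nu\mathcal Su=\mathbb PG$, with $\mathbb P$
the Leray projection, then
\begin{equation}\label{mr}
\begin{aligned}
\nu^4\int_0^te^{\delta s}\Ga^4ds&\le
C\int_0^te^{\delta s}\|G\|_4^4ds+C_1\|u_0\|_\Yc^4,\\
e^{\delta t}\|u(t)\|^4_\Yc+\int_0^te^{\delta s}\|\pa_tu\|_4^4ds&\le
C_1\int_0^te^{\delta s}\|G\|_4^4ds+C_1\|u_0\|_\Yc^4
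\end{aligned}
\end{equation}
for $0\le\delta\le\delta_0$, where $\delta_0=c(\Om)\nu>0$. The dependence on
$\nu$ comes from rescaling time, and the weighted form follows from the case
$\delta=0$ applied to $e^{\delta t/4}u$. The second fact is that
$e^{-t\mathcal S}$ is bounded in $L^3$ and, by duality from the gradient
estimates of \cite{Gi},
\begin{equation}\label{sg}
\|e^{-t\mathcal S}\mathbb P\dv G\|_3\le C_qt^{-\frac16-\frac1q}\|G\|_q,
\qquad1<q\le3 .
\end{equation}

The first lemma is a substitute for the higher integrability estimate of
\cite{CS1}. It needs no information on the pressure.

\begin{lemma}\label{l1}
We have $\|u(t)\|_3\le C_0$ for all $t$, and $\|u(t)\|_3\le C_1$ for
$t\ge t_1$, where $t_1\le C_0$. For $0\le\delta\le\delta_0$,
\begin{equation}\label{vel}
\int_0^te^{\delta s}\Ga^4ds\le C\Big(\frac\kappa\nu\Big)^4
\int_0^te^{\delta s}Z\,ds+C_0+C_1\int_0^te^{\delta s}(1+\|u\|_3^{30})ds .
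\end{equation}
The quantity $e^{\delta t}\|u(t)\|_\Yc^4$ is bounded by $C_1$ times the right
hand side.
\end{lemma}

\textsc{Proof}. Since $\sigma$ is bounded,
$\frac d{dt}\|u\|_2^2+\nu\|\na u\|_2^2\le C_1$. By the inequalities of
Poincar\'e and Ladyzhenskaya, the integral of $\|\na u\|_2^2+\|u\|_4^4$ over
any interval of length one is at most $C_0$, and at most $C_1$ after a time
$C_0$. Given $t$, take $t_0=0$ if $t\le1$. Otherwise take $t_0\in(t-1,t)$
where $\|\na u\|_2^2$ does not exceed its mean over that interval. Let
$K\ge1$ bound $\|u(t_0)\|_3$ and $\int_{t_0}^t\|u\|_4^4$. We have to bound
$\|u(t)\|_3$ in terms of $K$ and $C_1$.

Put $y=\|u\|_3$ and $m=\|u\|_4$. Duhamel's formula and \eqref{sg}, with
$q=12/7$ for $u\otimes u$ and $q=3$ for $\sigma$, give
$$y(s)\le C_1K+C_1\int_{t_0}^s(s-r)^{-3/4}m(r)y(r)\,dr .$$
By the Hardy-Littlewood-Sobolev inequality,
$$\|y\|_{L^{16}(t_0,s)}\le C_1K+C_1\|my\|_{L^{16/5}(t_0,s)} .$$
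Split $(t_0,t)$ into at most $1+(2C_1)^4K$ intervals on each of which
$C_1\|m\|_{L^4}\le\frac12$. H\"older's inequality and induction over these
intervals bound $\|y\|_{L^{16}(t_0,t)}$. Now \eqref{sg} with $q=3/2$ gives
$$y(t)\le C_1K+C_1\int_{t_0}^t(t-r)^{-5/6}y^2dr,$$
which is bounded because $\frac56\cdot\frac87<1$.

Finally, the Gagliardo-Nirenberg inequalities give
$$\|u\cdot\na u\|_4\le\|u\|_\infty\|\na u\|_4\le C\|u\|_3^{15/13}\Ga^{11/13}.$$
We use \eqref{mr} with $G=\dv\sigma+g-u\cdot\na u$, then \eqref{sig} and
Young's inequality. Lemma \ref{l1} is proved.

\medskip
We turn to the orientations. Let $\Hc$ be the Hilbert space with the
orthonormal basis $e_k=k^{-1/2}e^{ik\theta}$, $k\ge1$, with inner product
$(\cdot,\cdot)$ and norm $\|\cdot\|$. A real function on $\T$, taken modulo
constants, is identified with the element of $\Hc$ formed by its positive
Fourier modes. The operators $T_M=-iW_M\pa_\theta$ act on $\Hc$, because
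they do not couple positive modes with nonpositive ones once constants are
discarded. Put
$$K=-i\pa_\theta,\quad A=-i\cos\theta\,\pa_\theta,\quad
B=-i\sin\theta\,\pa_\theta,\quad P=K+A,\quad R=K-A .$$
If $Le_k=\sqrt{k(k+1)}\,e_{k+1}$, then $Ke_k=ke_k$, $A=(L+L^*)/2$ and
$B=(L-L^*)/(2i)$. Hence every $T_M$ is symmetric, and on smooth elements
\begin{equation}\label{com}
[K,A]=iB,\quad[K,B]=-iA,\quad[A,B]=-iK,\quad A^2+B^2=K^2 .
\end{equation}
It follows that
\begin{equation}\label{com2}
\begin{gathered}
{}[K,P]=iB,\qquad[B,P]=iP,\qquad[B,R]=-iR,\\
KP+PK=B^2+P^2,\qquad4K^2=P^2+R^2+2B^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{l2}
There are universal constants $\beta_1>\frac12$, $\lambda_0>0$ and $c$ with
the following property. Let $M(r)$ be trace-free and integrable in $r$, and
let $E(r)$ be symmetric and trace-free with $\|E\|\le b$. Let
$$\pa_r\vp=W_{M+E}\,\pa_\theta\vp+\pa^2_\theta\vp,\qquad\vp(0)=\psi,$$
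where $\psi$ is real and smooth, with $\|\psi\|_{H^{3/2}}\le1$. Define
$$G'=M^TG,\quad G(0)=\mathbb I,\qquad\tau(r)=1+\int_0^r\|G\|^4dr' .$$
Then, with $\lambda=\lambda_0-c(b+b^2)$,
\begin{equation}\label{mix}
\osc\vp(r)\le ce^{-r},\qquad
\osc\vp(r)\le ce^{-\lambda r}\tau(r)^{-\beta_1/2}.
\end{equation}
\end{lemma}

\textsc{Proof}. In this proof $c$ denotes universal constants. By the maximum
principle the ranges of $\vp(r)$ are nested, so $\osc\vp$ is nonincreasing.
In $\Hc$ the equation reads $\vp'=iT_{M+E}\vp-K^2\vp$, and therefore
$$(\|\vp\|^2)'=-2\|K\vp\|^2\le-2\|\vp\|^2 .$$
Thus $\int_{r-1}^r\|K\vp\|^2\le ce^{-2r}$ for $r\ge1$. Since
$\osc\vp\le c\|K\vp\|$, the first estimate in \eqref{mix} follows.

For a vector $\ell$ let
$$P_\ell=T_{\ell^\perp\otimes\ell}=-2i(\ell\cdot n)^2\pa_\theta .$$
If $\ell=(|\ell|,0)$, then $P_\ell=|\ell|^2P$. Rotations of the plane act as
translations in $\theta$, which are unitary and commute with $K$. So, at any
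fixed $r$, we may compute as if $\ell$ had this direction.

Let $\gamma\ge0$, to be chosen. Let $\ell'=M^T\ell-\gamma\ell$ with
$|\ell(0)|=1$, and put
$$\tau_\ell=1+\int_0^r|\ell|^4dr',\qquad\rho=\frac{|\ell|^4}{\tau_\ell},
\qquad\Theta=\tau_\ell^\beta\Big(\|\vp\|^2
+\frac{\alpha}{\tau_\ell}\|P_\ell\vp\|^2\Big),$$
with $\alpha$ and $\beta>\frac12$ from Lemma \ref{key} of the Appendix. Since
$M$ is trace-free, the matrix $H=\ell^\perp\otimes\ell$ satisfies
$H'=HM-MH-2\gamma H$. Also $[iT_M,T_H]=T_{HM-MH}$. Hence
$P_\ell'=[iT_M,P_\ell]-2\gamma P_\ell$, and
$$(P_\ell\vp)'=iT_{M+E}P_\ell\vp-P_\ell K^2\vp-2\gamma P_\ell\vp
-[iT_E,P_\ell]\vp .$$
The matrix $M$ appears here only in a skew-symmetric term.

The operator $T_E$ is a combination of $A$ and $B$ with coefficients at most
$2b$. Since $[A,P]=-iB$ and $[B,P]=iP$, we get
\begin{align*}
\tau_\ell^{-\beta}\Theta'\le{}&-2\|K\vp\|^2-2\alpha\rho\re(PK^2\vp,P\vp)
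-(1-\beta)\alpha\rho^2\|P\vp\|^2+\beta\rho\|\vp\|^2\\
&+cb\rho(\|B\vp\|+\|P\vp\|)\|P\vp\|-4\alpha\gamma\rho\|P\vp\|^2 .
\end{align*}
By Lemma \ref{key}, the first line is at most
$-\varepsilon(\|K\vp\|^2+\rho^2\|P\vp\|^2)$. By \eqref{com2},
$\|B\vp\|^2\le2\|K\vp\|\|P\vp\|$. Young's inequality, used twice, gives
\begin{align*}
cb\rho\|B\vp\|\|P\vp\|&\le\frac\varepsilon2\|K\vp\|^2
+c(b\rho)^{4/3}\|P\vp\|^2\\
&\le\frac\varepsilon2\|K\vp\|^2+(\varepsilon\rho^2+cb^2\rho)\|P\vp\|^2 .
\end{align*}
Choosing $\gamma=c(b+b^2)$ with $c$ large, we obtain
$\Theta'\le-\frac\varepsilon2\tau_\ell^\beta\|K\vp\|^2$. As
$\Theta(0)\le c\|K\psi\|^2\le c$, it follows that
\begin{equation}\label{ly}
\|\vp\|^2\le c\tau_\ell^{-\beta},\qquad
\|P_\ell\vp\|^2\le c\tau_\ell^{1-\beta},\qquad
\int\tau_\ell^\beta\|K\vp\|^2dr\le c .
\end{equation}

Next we pass to the oscillation. For real $\vp$,
$$\int_\T\vp_\theta^2\,d\theta=4\pi(K\vp,\vp),\qquad
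\int_\T(1+\cos\theta)\vp_\theta^2\,d\theta=4\pi(P\vp,\vp).$$
For $\eta>0$ we have
$\int_\T(\eta+1+\cos\theta)^{-1}d\theta\le c\eta^{-1/2}$, so
$$\Big(\int_\T|\vp_\theta|\,d\theta\Big)^2\le
c\eta^{1/2}(K\vp,\vp)+c\eta^{-1/2}(P\vp,\vp).$$
Optimizing in $\eta$ gives
$(\osc\vp)^8\le c\|\vp\|^4\|K\vp\|^2\|P\vp\|^2$. We multiply by
$\tau_\ell'=|\ell|^4$ and use \eqref{ly} to find
$$\int\tau_\ell^{4\beta-1}(\osc\vp)^8\,\tau_\ell'\,dr
\le c\int\tau_\ell^\beta\|K\vp\|^2dr\le c .$$
Since $\osc\vp$ is bounded and nonincreasing,
$\osc\vp\le c\tau_\ell^{-\beta/2}$.

We apply this with $\ell(0)$ equal to each of the two coordinate vectors.
Because $\ell=e^{-\gamma r}G\ell(0)$, one of the two choices satisfies
$\tau(r)\le4e^{4\gamma r}\tau_\ell(r)$. Hence
$\osc\vp\le ce^{2\beta\gamma r}\tau^{-\beta/2}$. Choose $\lambda_0\in(0,1)$
with $\beta_1=(1-\lambda_0)\beta>\frac12$. The geometric mean of this bound
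and the first one in \eqref{mix}, with weights $1-\lambda_0$ and
$\lambda_0$, is the second estimate in \eqref{mix}. Lemma \ref{l2} is proved.

\medskip
Let $X(a,t)$ be the flow of $u$, which preserves area, and let
$F(t,s)=\na_aX(a,t)\,\na_aX(a,s)^{-1}$. Since $F$ is a $2\times2$ matrix of
determinant one, $\|F^{-1}\|=\|F\|$. The next estimate is the central step.

\begin{lemma}\label{l3}
Let $\lambda_1=\lambda-\lambda_0/2$. Along almost every trajectory
$X(a,\cdot)$,
\begin{equation}\label{pt}
N^4(t)\le C_0e^{-4\lambda_1t}\|\na f_0(a)\|^4_{L^2(\T)}
+C\int_0^te^{-4\lambda_1(t-s)}\big(|\na^2u|^4+b^4N^4\big)(s)\,ds .
\end{equation}
\end{lemma}

\textsc{Proof}. All functions are evaluated on the trajectory. Fix $t$ and a
smooth $\psi$ with $\|\psi\|_{H^{3/2}}\le1$. Let $\vp$ solve the backward
equation
\begin{equation}\label{back}
\pa_s\vp+W_{\na u+bQ}\,\pa_\theta\vp+\pa_\theta^2\vp=0,\qquad\vp|_{s=t}=\psi .
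\end{equation}
In the variable $r=t-s$, Lemma \ref{l2} applies with $M=\na u$, $E=bQ$ and
$G=F(t,t-r)^T$. Put $J=\langle\vp_\theta^2,f\rangle$.

By \eqref{fp} and \eqref{back}, $\langle\vp,f\rangle$ is constant in $s$, and
$\frac d{ds}\langle\vp^2,f\rangle=2J$. Since $f$ is a probability density,
$\langle\vp^2,f\rangle\ge\langle\vp,f\rangle^2$ at $s=0$. Therefore
$2\int_0^sJ$ is at most the variance of $\vp$ at time $s$. In the variable
$r$ this gives
$$I(r):=\int_r^tJ\,dr'\le(\osc\vp(r))^2\le Ce^{-2\lambda r}\tau^{-\beta_1}.$$
Fix $\beta_2\in(\frac12,\beta_1)$ and let $w=e^{2\lambda_1r}\tau^{\beta_2}$.
Integration by parts yields
\begin{equation}\label{J}
\int_0^twJ\,dr=I(0)+\int_0^tw'I\,dr\le C+C\int_0^t
\Big(|\lambda_1|+\frac{\tau'}\tau\Big)e^{-\lambda_0r}\tau^{\beta_2-\beta_1}dr
\le C .
\end{equation}

Now differentiate \eqref{fp}, written along trajectories, with respect to the
label $a$, and test with $\vp$. We get
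$$\frac d{ds}\langle\vp,\pa_af\rangle
=\langle W_{\pa_a(\na u+bQ)}\,\vp_\theta,f\rangle .$$
We integrate in $s$ and return to the Eulerian gradient at time $t$. Using
$\langle1,\na f_0\rangle=0$, \eqref{sig} and the Schwarz inequality with
respect to $f\,d\theta$, we find
\begin{equation}\label{duh}
|\langle\psi,\na f(t)\rangle|\le
C\|F(t,0)\|\,\osc\vp|_{s=0}\,\|\na f_0(a)\|_{L^2(\T)}
+C\int_0^t\|G\|J^{1/2}h\,dr,
\end{equation}
where $h=|\na^2u|+bN$. By H\"older's inequality, the last integral is at most
$$\Big(\int_0^t\|G\|^4\tau^{-2\beta_2}dr\Big)^{1/4}
\Big(\int_0^twJ\,dr\Big)^{1/2}
\Big(\int_0^te^{-4\lambda_1r}h^4dr\Big)^{1/4}.$$
The first factor is bounded, because $\|G\|^4=\tau'$ and $2\beta_2>1$. The
second is bounded by \eqref{J}.

It remains to treat the initial term. Let $T_0$ be the local existence time
of Lemma \ref{loc}. For $s\le\min(t,T_0)$ we have $\|F(s,0)\|\le C_0$, and so
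$\|F(t,0)\|\le C_0\|F(t,s)\|$. If $t\ge T_0$, we integrate the fourth power
over $s\in(0,T_0)$ and get $\|F(t,0)\|^4\le C_0\tau(t)$. If $t<T_0$, this
bound is trivial. By \eqref{mix}, the first term in \eqref{duh} is then at
most $C_0e^{-\lambda t}\|\na f_0(a)\|_{L^2(\T)}$. We take the supremum over
$\psi$. Lemma \ref{l3} is proved.

\medskip
Stronger norms in $\theta$ cost only powers of $\Ga$. In the next lemma
$|\cdot|_\T$ is the norm of $L^2(\T)$.

\begin{lemma}\label{l4}
We have
\begin{gather}
D_t|f|_\T^2+|f|_\T^2+|f_\theta|_\T^2\le C(1+\Ga)^{3/2},\label{f1}\\
D_t|\na f|_\T^2+|\na f|_\T^2\le C(1+\Ga)^{5/2}N^2
+C(|\na^2u|^2+N^2)|f|_\T^2 .\label{f2}
\end{gather}
\end{lemma}

\textsc{Proof}. Testing \eqref{fp} with $f$ gives
$D_t|f|_\T^2+2|f_\theta|_\T^2\le C(1+\Ga)|f|_\T^2$. Nash's inequality
$|f|_\T^2\le C(1+|f_\theta|_\T^{2/3})$ and Young's inequality give
\eqref{f1}. Differentiating \eqref{fp} in $x$ and testing with $\na f$, we get
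\begin{equation}\label{f3}
D_t|\na f|_\T^2+|\na f_\theta|_\T^2\le C(1+\Ga)|\na f|_\T^2
+C(|\na^2u|^2+|\na Q|^2)|f|_\T^2 .
\end{equation}
Since $\na f$ has zero mean in $\theta$,
$|\na f|_\T^2\le C|\na f_\theta|_\T^{6/5}N^{4/5}$. Young's inequality gives
\eqref{f2}. Lemma \ref{l4} is proved.

\medskip
We can now finish the proof of Theorem \ref{t1}. Integration of \eqref{pt}
over the labels gives
\begin{equation}\label{Z}
Z(t)\le C_0e^{-4\lambda_1t}
+C\int_0^te^{-4\lambda_1(t-s)}(\Ga^4+b^4Z)\,ds .
\end{equation}
Let $\Lambda_1=\max(1,-4\lambda_1)$. By Lemma \ref{l1} with $\delta=0$,
$$\int_0^t\Ga^4ds\le C_0(1+t)+C\Big(\frac\kappa\nu\Big)^4\int_0^tZ\,ds .$$
This holds for every $t$. Integrating by parts against the decreasing weight
$e^{-\Lambda_1s}$, we deduce
$$\int_0^te^{-\Lambda_1s}\Ga^4ds\le C_0
+C\Big(\frac\kappa\nu\Big)^4\int_0^te^{-\Lambda_1s}Z\,ds .$$
Hence $z=e^{-\Lambda_1t}Z$ satisfies
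$$z(t)\le C_0+C\big(1+(\kappa/\nu)^4\big)\int_0^tz\,ds .$$
By Gronwall's lemma and Lemma \ref{l1}, the quantities $Z$,
$\int_0^t\Ga^4$ and $\|u\|_\Yc^4$ are bounded by $C_0e^{\Lambda_2t}$, with
$\Lambda_2$ depending only on $\Om$, $b$ and $\kappa/\nu$.

We integrate \eqref{f1} and \eqref{f2} along trajectories, and take the norms
in $L^\infty(\Om)$ and $L^2(\Om)$, respectively. With
$\Pi(t)=\sup_x|f|_\T^2$ this gives
\begin{equation}\label{up}
\begin{aligned}
\Pi(t)&\le C_0e^{-t}+C\int_0^te^{s-t}(1+\Ga)^{3/2}ds,\\
\big\||\na f(t)|_\T\big\|_4^2&\le C_0e^{-t}+C\int_0^te^{s-t}
\big[(1+\Ga)^{5/2}Z^{1/2}+(\Ga^2+Z^{1/2})\Pi\big]ds .
\end{aligned}
\end{equation}
This proves \eqref{exp} on the interval of existence, which is therefore
$[0,\infty)$ by Lemma \ref{loc}. Theorem \ref{t1} is proved.

\medskip\noindent
\textsc{Proof of Proposition \ref{p1}}. Choose coordinates so that
$0\in\Om$, and take
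$$u_0=0,\qquad f_0=\frac1{2\pi}(1+\sin x_1\cos\theta).$$
Let $f(x_1,\theta,t)$ solve \eqref{fp} with $u=0$. It is even in $\theta$, so
$\sigma$ is diagonal and trace-free, and it depends only on $x_1$ and $t$.
Thus $\dv\sigma=\na\sigma_{11}$, and $(0,f)$ is the strong solution. The
moments $m_k=\langle\cos k\theta,f\rangle$ obey
$$m_1'=(b-1-bm_2)m_1,\qquad m_2'=2bm_1(m_1-m_3)-4m_2,$$
with $m_1(0)=\frac12\sin x_1$ and $m_2(0)=0$. Since $|m_k|\le1$, we have
$|m_2(t)|\le b\max_{s\le t}|m_1(s)|$.

Let $\eta=(b-1)/(2b^2)$, so that $0<\eta<\frac12$. Given $t$, continuity
provides $\xi\in(0,\pi/2)$ with $\max_{s\le t}m_1(\xi,s)=\eta$. At this point
$m_1>0$ and $m_1'\ge\frac12(b-1)m_1$ on $[0,t]$. Hence $m_1(\xi,t)=\eta$ and
$\xi\le Ce^{-(b-1)t/2}$. As $m_1(0,t)=0$, we get
$\int_0^\xi|\pa_1m_1|^4dx_1\ge\eta^4\xi^{-3}$. We integrate over a fixed
small interval in $x_2$ and use $|\na m_1|\le CN$. Proposition \ref{p1} is
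proved.

\section{Proof of Theorem \ref{t2}}
We take $c_0\le1$ so small that $\lambda_1\ge\lambda_0/4$. From now on the
constants $C$ depend only on $\Om$. We shall decrease $c_0$ finitely many
times, always in terms of these constants.

Let $\delta=\min(\delta_0,\lambda_0/2)$. The estimate \eqref{Z} holds with
$4\lambda_1$ replaced by $\lambda_0$. Multiplying it by $e^{\delta t}$ and
integrating, we find
$$\int_0^te^{\delta s}Z\,ds\le C_0+C\int_0^te^{\delta s}(\Ga^4+b^4Z)\,ds,$$
with $C$ independent of $\delta$. We insert \eqref{vel}. If
$C(b^4+(\kappa/\nu)^4)\le\frac12$, the terms containing $Z$ are absorbed. By
the two bounds for $\|u\|_3$ in Lemma \ref{l1},
$$\int_0^te^{\delta s}(Z+\Ga^4)\,ds\le C_0+C_1e^{\delta t}.$$
Returning to \eqref{Z} and Lemma \ref{l1}, we obtain
$$Z(t)+\|u(t)\|_\Yc^4+\int_t^{t+1}\Ga^4ds\le C_0e^{-\delta t}+C_1 .$$
Then \eqref{up} bounds $\Pi$ and $\||\na f|_\T\|_4$ by $C_1$ after a time
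$C_0$. By \eqref{f1}, the same is true of $\int_t^{t+1}|f_\theta|_\T^2ds$
along every trajectory. Differentiating \eqref{fp} in $\theta$ gives
$$D_t|f_\theta|_\T^2\le C(1+\Ga)(|f_\theta|_\T^2+|f|_\T^2),$$
and the uniform Gronwall lemma bounds $|f_\theta|_\T$. This proves (i).

Now let $g$ be independent of time. The set $\mathcal B$ of pairs in $\Xc$
for which the first two terms in \eqref{abs} are each at most $C_1$ is
absorbing. It is closed and bounded in $H^1(\Om)\times H^1(\Om\times\T)$, and
compact in $L^2(\Om)\times L^2(\Om\times\T)$. By Lemma \ref{loc} the solution
operators are continuous on $\mathcal B$ in the latter metric. Hence the
$\omega$-limit set $\mathcal A\subset\mathcal B$ of $\mathcal B$ is compact,
invariant and attracting, see \cite[Chapter I]{Te}. Through every point of
$\mathcal A$ passes a solution which is defined for all $t\in\mathbb R$ and
stays in $\mathcal A$.

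Let $(u,f)$ and $(\bar u,\bar f)$ be two such solutions. Put
$$v=u-\bar u,\qquad d(x,t)=\|f-\bar f\|_{H^{-3/2}(\T)},\qquad
[h]_t=\int_{-\infty}^te^{-(t-s)/2}h(s)\,ds .$$

\begin{lemma}\label{l5}
If $c_0$ is small enough, then for all $t$
\begin{equation}\label{sq}
\|v(t)\|_2^2+\|d(t)\|_2^2+\big[\|\na v\|_2^2+\|d\|_2^2\big]_t
\le C_1\big[\|v\|_2^2\big]_t .
\end{equation}
\end{lemma}

\textsc{Proof}. We work along a trajectory of $u$. With
$H=\na v+b(Q-\bar Q)$,
$$D_t\bar f+\pa_\theta(W_{\na u+bQ}\bar f)-\pa_\theta^2\bar f
=\pa_\theta(W_H\bar f)+v\cdot\na\bar f .$$
Let $\vp$ solve \eqref{back} on $(-\infty,t]$, and let $r=t-s$. By the first
estimate in \eqref{mix}, the nested ranges of $\vp$ shrink to a point. After
subtracting this constant from $\vp$ and $\psi$, we have $|\vp|\le Ce^{-r}$.
In particular the constant $\langle\vp,f\rangle$ is zero. Put
$$h=|H|+|v|\,|\na\bar f|_\T,\qquad J=\langle\vp_\theta^2,\bar f\rangle,\qquad
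\Xi^2=\int_0^\infty e^{-r}h^2dr .$$
Testing the equation for $\bar f$ with $\vp$ and with $\vp^2$, we get
$$\Big|\frac d{ds}\langle\vp,\bar f\rangle\Big|\le Ch(J^{1/2}+e^{-r}),\qquad
\frac d{ds}\langle\vp^2,\bar f\rangle\ge J-Ce^{-2r}(h^2+h).$$
The second inequality, multiplied by $e^r$ and integrated, gives
$\int_0^\infty e^rJ\,dr\le C(1+\Xi^2)$. The first one then gives
$|\langle\psi,f-\bar f\rangle|\le C(1+\Xi)\Xi$ at time $t$. The left hand side
is also at most $C$, since $f$ and $\bar f$ are probability densities.
Considering separately $\Xi\le1$ and $\Xi>1$, we conclude that $d\le C\Xi$.

We square this and integrate over the labels. On $\mathcal A$,
$$\big\||v|\,|\na\bar f|_\T\big\|_2^2\le C_1\|v\|_4^2
\le\|\na v\|_2^2+C_1\|v\|_2^2 .$$
Therefore
\begin{equation}\label{d}
\|d(t)\|_2^2\le\int_{-\infty}^te^{s-t}
\big(C\|\na v\|_2^2+Cb^2\|d\|_2^2+C_1\|v\|_2^2\big)ds .
\end{equation}
For small $b$ it follows that
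$[\|d\|_2^2]_t\le C[\|\na v\|_2^2]_t+C_1[\|v\|_2^2]_t$.

Since $|\sigma-\bar\sigma|\le C\kappa d$ and $\|\na\bar u\|_2\le C_1$, the
energy estimate for $v$ is
$$\frac d{dt}\|v\|_2^2+\nu\|\na v\|_2^2\le
C\frac{\kappa^2}\nu\|d\|_2^2+C_1\|v\|_2^2 .$$
Applying $[\,\cdot\,]_t$ we get
$$\|v(t)\|_2^2+\nu\big[\|\na v\|_2^2\big]_t\le
C\frac{\kappa^2}\nu\big[\|\na v\|_2^2\big]_t+C_1\big[\|v\|_2^2\big]_t .$$
All terms are finite. For small $\kappa/\nu$ the first term on the right is
absorbed. Together with \eqref{d}, this gives \eqref{sq}. Lemma \ref{l5} is
proved.

\medskip
We conclude by a covering argument in a space of trajectories, of the kind
used in \cite{MP,EMZ}. Let $\mathcal T$ be the set of restrictions to
$(-\infty,0]$ of the velocities of complete solutions in $\mathcal A$. It is
bounded in the metric $\varrho(u,\bar u)=[\|v\|_2^2]_0^{1/2}$. By \eqref{sq},
an element of $\mathcal T$ determines the state at time zero, and hence the
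future. So the shift $S$ by the time $T=2\log8$ is well defined, and
$S\mathcal T=\mathcal T$. We have
\begin{equation}\label{sh}
\varrho(Su,S\bar u)^2\le\frac18\varrho(u,\bar u)^2+\int_0^T\|v\|_2^2dt .
\end{equation}

By \eqref{sq},
$\frac d{dt}[\|v\|_2^2]_t\le\|v(t)\|_2^2\le C_1[\|v\|_2^2]_t$. Let $V$ be the
space of solenoidal $H^1$ fields with the boundary condition. Gronwall's
lemma, \eqref{sq} and the equation for $v$ give
$$\|v\|_{L^2(0,T;V)}+\|\pa_tv\|_{L^2(0,T;V')}\le C_1\varrho(u,\bar u).$$
The space on the left is compactly embedded in $L^2(\Om\times(0,T))$. Hence
there is a fixed integer $m$ with the following property. Every subset of
$\mathcal T$ of diameter at most $\eta$ splits into $m$ parts on each of
which the integral in \eqref{sh} is at most $\eta^2/8$. Its image under $S$
is then covered by $m$ sets of diameter at most $\eta/2$. Iterating and using
$S\mathcal T=\mathcal T$, we see that the fractal dimension of $\mathcal T$
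is at most $\log_2m$.

Evaluation at time zero maps $\mathcal T$ onto $\mathcal A$. By \eqref{sq} it
is Lipschitz into $L^2(\Om)\times L^2(\Om;H^{-3/2}(\T))$. By interpolation
with the bound for $\pa_\theta f$, it is H\"older continuous with exponent
$2/5$ into $L^2(\Om)\times L^2(\Om\times\T)$. So the dimension of
$\mathcal A$ is at most $\frac52\log_2m$. Theorem \ref{t2} is proved.

\section{Appendix: An Operator Inequality and Local Solvability}

\begin{lemma}\label{key}
There are $\alpha,\varepsilon>0$ and $\beta\in(\frac12,1)$ such that, for all
smooth $\vp\in\Hc$ and all $\rho>0$,
\begin{multline}\label{k}
2\|K\vp\|^2+2\alpha\rho\re(PK^2\vp,P\vp)+(1-\beta)\alpha\rho^2\|P\vp\|^2
-\beta\rho\|\vp\|^2\\
\ge\varepsilon\big(\|K\vp\|^2+\rho^2\|P\vp\|^2\big).
\end{multline}
\end{lemma}

\textsc{Proof}. All decimals below are exact, and inequalities between
operators are understood as inequalities between quadratic forms. Let
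$\mathcal F$ be the left hand side of \eqref{k} with $\alpha_0=0.4$ and
$\beta_0=0.51$ in place of $\alpha$ and $\beta$. It suffices to prove
$\mathcal F\ge0$. Indeed, for $\alpha=0.99\alpha_0$ and
$\beta=0.99\beta_0=0.5049$, the left hand side of \eqref{k} equals
$$0.99\,\mathcal F+0.02\|K\vp\|^2+\alpha(\beta_0-\beta)\rho^2\|P\vp\|^2 .$$

Put $Y=KP+PK=B^2+P^2$. By \eqref{com} and \eqref{com2} we have
$2PK=Y-iB$ and $AP+PA=P^2-B^2$. Hence
$$4KP^2K=Y^2+B^2-2P^2,\qquad[K,[K,P^2]]=AP+PA-2B^2=P^2-3B^2 .$$
It follows that
$$\tfrac12(P^2K^2+K^2P^2)=KP^2K+\tfrac12[K,[K,P^2]]=\tfrac14(Y^2-5B^2).$$
Since $[P,[P,B^2]]=-2P^2$,
$$Y^2=B^4+P^4+2PB^2P-2P^2\ge B^4-2P^2 .$$
With $z=1/\rho$, the last identity in \eqref{com2} now gives
$$z\mathcal F\ge\frac z2R^2+\Big(\frac z2-0.4+\frac{0.196}z\Big)P^2
+(z-1)B^2+\frac15B^4-0.51 .$$
The product of the coefficients of $R^2$ and $P^2$ is
$$q(z)^2=\frac{z^2}4-\frac z5+0.098 .$$
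Its minimum is $0.058>0.24^2$, so both coefficients are positive. Moreover
$q(z)^2-(0.3-z/5)^2=0.21z^2-0.08z+0.008$ has negative discriminant. Thus the
positive root satisfies
\begin{equation}\label{q}
q(z)\ge\max(0.24,\ 0.3-z/5).
\end{equation}

The unitary operator $e^{iaB}$ is the composition with the flow of
$\sin\theta\,\pa_\theta$, so it preserves smoothness. By \eqref{com2},
conjugation with it fixes $B$, and multiplies $P$ by $e^a$ and $R$ by
$e^{-a}$. We choose $a$ so that both coefficients become $q(z)$. It remains
to show that
$$\mathcal G(q,z):=q(R^2+P^2)+(z-1)B^2+\tfrac15B^4-0.51\ge0$$
for $q=q(z)$. The form $\mathcal G$ is affine and nondecreasing in $(q,z)$.
The segment joining $(0.3,0)$ to $(0.24,0.28)$ lies below the line
$q=0.3-z/5$. By \eqref{q}, it is enough to check these two points. As
$R^2+P^2=4K^2-2B^2$,
\begin{align*}
\mathcal G(0.3,0)&=1.2K^2-3.71+\tfrac15(B^2-4)^2,\\
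\mathcal G(0.24,0.28)&=0.96K^2-2.31+\tfrac15(B^2-3)^2 .
\end{align*}

For $\vp=\sum x_ke_k$, both forms can be written as
$\sum d_k|x_k|^2+\frac15\|(B^2-\zeta)\vp\|^2$, where $d_k>0$ for $k\ge2$ and
$d_5\ge15$. The first and third components of $(B^2-\zeta)\vp$ are
$$\Big(\frac12-\zeta\Big)x_1-\frac{\sqrt3}2x_3,\qquad
-\frac{\sqrt3}2x_1+\Big(\frac92-\zeta\Big)x_3-\sqrt{15}\,x_5 .$$
We discard the other components and use
$\frac15|y-\sqrt{15}\,x_5|^2+15|x_5|^2\ge\frac16|y|^2$. The form is then at
least
$$d_1|x_1|^2+d_3|x_3|^2
+\frac15\Big|\Big(\zeta-\frac12\Big)x_1+\frac{\sqrt3}2x_3\Big|^2
+\frac16\Big|\frac{\sqrt3}2x_1-\Big(\frac92-\zeta\Big)x_3\Big|^2 .$$
Let $(a_{jk})$ be the matrix of this form in $(x_1,x_3)$. The values are
$$\begin{array}{c|ccccc}
\zeta&d_1&d_3&a_{11}&a_{13}^2&a_{33}\\ \hline
4&-2.51&7.09&0.065&\frac34\big(\frac{37}{60}\big)^2<0.29&>7\\[2pt]
3&-1.35&6.33&0.025&\frac3{64}<0.05&>6
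\end{array}$$
In both cases $a_{11}>0$ and $a_{11}a_{33}>a_{13}^2$. Lemma \ref{key} is
proved.

\begin{lemma}\label{loc}
For $(u_0,f_0)\in\Xc$ there is a strong solution on an interval $[0,T_0]$,
with $T_0\ge1/C_0$ and $\int_0^{T_0}\Ga^4\le C_0$. Strong solutions are
unique. On a bounded time interval, solutions with bounded strong norms
depend on their data in a Lipschitz way in $L^2(\Om)\times L^2(\Om\times\T)$.
\end{lemma}

\textsc{Proof}. Let $\mathcal K$ be the set of pairs $(u,Q)$ on $[0,T]$ with
the following properties. The field $u$ is solenoidal, satisfies the boundary
condition, and $u(0)=u_0$. The matrix $Q$ is symmetric and trace-free with
$\|Q\|\le1$. The norms of $u$ in $L^4(W^{2,4})$ and $L^\infty(\Yc)$, of
$\pa_tu$ in $L^4(L^4)$, and of $\na Q$ in $L^\infty(L^4)$ are at most $R_0$.
The flow of such a field $u$ is bi-Lipschitz and preserves area.

Along each trajectory, \eqref{fp} with the given $Q$ is a linear parabolic
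equation on $\T$. Its solution is a probability density in
$C([0,T];L^2)\cap L^2(0,T;H^1)$. It is a $C^1$ function of the datum in
$L^2(\T)$ and of the coefficient $\na u+bQ$ in $L^4(0,T)$, with derivative
bounded on bounded sets. These two arguments are $W^{1,4}$ functions of the
label $a$. So $f$ is weakly differentiable in $a$, and its derivative solves
the linearized equation along almost every trajectory. This also justifies
the differentiations in Lemmas \ref{l3} and \ref{l4}.

By \eqref{f1} and \eqref{f3}, if $T$ is small in terms of $R_0$ and the data,
the norm of $f(t)$ in $W^{1,4}(\Om;L^2(\T))$ is at most twice that of $f_0$
plus one. Compute $\hat Q$ and $\sigma$ from $f$, and let $\hat u$ solve the
Stokes problem with datum $u_0$ and force $\dv\sigma+g-u\cdot\na u$. The norm
of this force in $L^4(L^4)$ is $O(T^{1/4})$. By \eqref{mr}, the map
$(u,Q)\mapsto(\hat u,\hat Q)$ sends $\mathcal K$ into itself if $R_0$ is
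large and then $T$ is small.

Let $\delta$ denote differences for two elements of $\mathcal K$. We use
$L^2$ norms in all the variables other than time. Energy estimates give
\begin{gather*}
\frac d{dt}\|\delta f\|^2\le C_*(1+\Ga)\|\delta f\|^2
+C_*(\|\na\delta u\|^2+\|\delta Q\|^2),\\
\frac d{dt}\|\delta\hat u\|^2+\nu\|\na\delta\hat u\|^2\le
C_*(\|\delta f\|^2+\|\delta u\|^2),
\end{gather*}
where $C_*$ depends on $R_0$ and the data. Here we used the bounds for
$\sup_x|f|_\T$, $\||\na f|_\T\|_4$ and $\|u\|_\infty$, together with
$\|\delta u\|_4\le C\|\na\delta u\|_2$. Also
$\|\delta\hat Q\|\le C\|\delta f\|$. Hence for small $T$ the map is a
contraction in the norm of
$(L^\infty(L^2)\cap L^2(H^1))\times L^2(L^2)$. The set $\mathcal K$ is
complete in this norm, and the fixed point is a strong solution.

For two strong solutions the same inequalities hold with $\hat u=u$ and
$\hat Q=Q$. Gronwall's lemma for $\|\delta f\|^2+(C_*/\nu)\|\delta u\|^2$
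gives the remaining statements. Lemma \ref{loc} is proved.

\end{document}
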